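\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\LP}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
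\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of weak universality]
{A short proof of weak universality for the fractional hyperbolic $\Phi^4_3$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 81T08, 35L71, 35R60}
\keywords{weak universality; stochastic wave equation; Gibbs measure; Kolmogorov equation}

\begin{abstract}
Liu (2026) proved weak universality of the fractional hyperbolic $\Phi^4_3$-model in the range $1<\al\le\frac98$, where its Gibbs measure is singular. We give a short proof of this theorem which uses no dispersive estimate, no expansion of the solution, and no parabolic stochastic quantization. We first show that the finite-dimensional marginals of the Gibbs measures converge in total variation. We then show that the force on the low frequencies, conditioned on these frequencies, has a covariance matrix of small operator norm. Finally, an energy estimate for a finite-dimensional Kolmogorov equation turns these two static facts into convergence of the dynamics. The proof also removes one of the positivity assumptions on the potential, and it applies to every convergent coupling of the initial data.
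\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
In this paper, we revisit the weak universality theorem of Liu \cite{Liu} for the fractional hyperbolic $\Phi^4_3$-model. Formally, this model is the equation
\[
\dt^2u+\dt u+(1-\Delta)^\al u+u^3=\sqrt2\,\xi
\]
on $\T^3=(\R/2\pi\Z)^3$, driven by a space-time white noise $\xi$. Throughout the paper,
\[
1<\al\le\tfrac98\qquad\text{and}\qquad\be=\tfrac32-\al<\tfrac12 .
\]

A weak universality theorem identifies a singular equation as the common scaling limit of a family of weakly nonlinear models. Theorems of this kind go back to Hairer--Quastel \cite{HQ} for the KPZ equation and to Hairer--Xu \cite{HX} for the parabolic $\Phi^4_3$-model. For wave equations in two dimensions, Gubinelli--Koch--Oh \cite{GKO} obtained a local-in-time result and Sun--Tzvetkov--Xu \cite{STzX} a global one. In three dimensions, Liu--Tzvetkov--Wang \cite{LTzW} constructed the limiting dynamics for $\al>1$ and proved universality for $\al>\frac98$. For $\al\le\frac98$ the Gibbs measure has no density with respect to the Gaussian measure, and this range was settled in \cite{Liu}.

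The proof in \cite{Liu} is pathwise. It establishes convergence of the Gibbs measures, and then couples them by proving global well-posedness and universality for a parabolic equation. Next, it expands the solution of the wave equation to second order and controls stochastic objects up to septic order by lattice-counting estimates. It concludes with a stability theory and a globalization argument in $X^{s,b}$-spaces.

Our aim is to show that an analysis of the Gibbs measures is all that is needed. Every estimate on the nonlinearity below is an estimate at a fixed time. The dynamics enters only through stationarity and It\^o's formula.

\subsection{The macroscopic model and its limit}
Let $\pi_N$ be the projection onto the frequencies $\{|n|\le N\}$, let $E_N=\pi_NL^2(\T^3;\R)$, and set
\[
\sigma_N=\frac1{(2\pi)^3}\sum_{|n|\le N}\jb n^{-2\al},\qquad
\widetilde\sigma=\frac1{(2\pi)^3}\int_{|\zeta|\le1}|\zeta|^{-2\al}d\zeta .
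\]
Let $V$ be an even polynomial of degree $2m\ge4$. For $\sigma>0$, expand it as $V=\sum_{j=0}^m\bar a_j(\sigma)H_{2j}(\,\cdot\,;\sigma)$ in the Hermite polynomials of variance $\sigma$, and put $\bar a_j=\bar a_j(\widetilde\sigma)$ and $\bar a_{j,N}=\bar a_j(N^{-2\be}\sigma_N)$. We assume that
\begin{equation}\label{hyp}
\bar a_1=0\qquad\text{and}\qquad\sum_{j=2}^m\bar a_jz^{2j}>0\quad\text{for }z\ne0 .
\end{equation}
These are assumptions (i) and (ii) of \cite{Liu}. We do not need assumption (iii) there, which asks for positivity of the sum over $j\ge3$ as well.

After rescaling, the microscopic model of \cite{Liu} becomes the macroscopic model
\begin{equation}\label{macro}
\dt^2u_N+\dt u_N+F_N(u_N)=\sqrt2\,\xi,\qquad F_N(u)=(1-\Delta)^\al u+\pi_NV_N'(\pi_Nu).
\end{equation}
Here $V_N(z)$ equals $N^{4\be}V(N^{-\be}z)$ up to an additive constant, namely
\begin{equation}\label{VN}
V_N(z)=\sum_{j=1}^m\lambda_{j,N}H_{2j}(z;\sigma_N),\qquad\lambda_{j,N}=\bar a_{j,N}N^{(4-2j)\be}.
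\end{equation}
The limit $a=2\lim_{N\to\infty}\lambda_{1,N}$ exists (Lemma~\ref{LEM:coef}). We compare \eqref{macro} with the truncated cubic model
\begin{equation}\label{cubic}
\dt^2u_N^\dagger+\dt u_N^\dagger+F_N^\dagger(u_N^\dagger)=\sqrt2\,\xi,
\end{equation}
where $F_N^\dagger$ is defined in the same way from the potential
\[
V_N^\dagger(z)=\tfrac a2H_2(z;\sigma_N)+\bar a_2H_4(z;\sigma_N).
\]
We write $\vec u=(u,\dt u)$ and $\vec H^s=H^s(\T^3)\times H^{s-\al}(\T^3)$.

\subsection{Gibbs measures}
Let $\mu_s$ be the centered Gaussian measure with covariance $(1-\Delta)^{-s}$. Define probability measures
\[
d\varrho_N\propto e^{-\int_{\T^3}V_N(\pi_Nu)dx}d\mu_\al,\qquad
d\rho_N\propto e^{-\int_{\T^3}V_N^\dagger(\pi_Nu)dx}d\mu_\al .
\]
The fractional $\Phi^4_3$-measure $\rho$ is the weak limit of $\rho_N$; see \cite{LTzW}. An arrow over a measure denotes its product with $\mu_0$. Equations \eqref{macro} and \eqref{cubic} each consist of a Langevin equation on $E_N\times E_N$ with a confining polynomial potential, together with an independent linear equation. It is therefore classical that they are globally well-posed and preserve $\vec\varrho_N$ and $\vec\rho_N$, respectively.

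\begin{theorem}\label{THM:meas}
Assume \eqref{hyp}.

\noindent\textup{(i)} For each $M$, the marginal $(\pi_M)_*\varrho_N$ converges to $(\pi_M)_*\rho$ in total variation. For each $s<-\be$ and $r<\infty$, we have $\sup_N\int\|u\|_{H^s}^rd\varrho_N<\infty$. In particular, $\varrho_N\to\rho$ weakly on $H^s$. The same statements hold for $\rho_N$.

\noindent\textup{(ii)} We have $\|(\pi_M)_*\rho_M-(\pi_M)_*\rho\|_{\rm TV}\les M^{(1-\al)/2}$.
\end{theorem}

The proof, given in Section~\ref{SEC:meas}, follows the variational method of Barashkov--Gubinelli \cite{BG}, with the change of variables used in \cite{Liu}. We work with the exact minimizer, which is F\"ollmer's drift \cite{Fol,Leh}; see \cite{BG2,BGH} for related uses of Girsanov's theorem and of this drift. It satisfies an almost sure identity which yields moments of all orders. This is what allows us to drop assumption (iii).

\subsection{An effective force for the low frequencies}
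The force $\pi_MF_N(u)$ on the low frequencies is not a function of $\pi_Mu$. Our key estimate says that it can be replaced by one, as long as it is tested against a vector field which depends only on the low frequencies.

\begin{theorem}\label{THM:force}
Assume \eqref{hyp}. For each $M$, there exist $b_M\in C_c^\infty(E_M;E_M)$ and $N_0(M)$ such that
\begin{equation}\label{force}
\int\big|\jb{h(\pi_M\vec u),F_N(u)-b_M(\pi_Mu)}\big|\,d\vec\varrho_N
\le CM^{1-\al}\Big(\int\|h(\pi_M\vec u)\|_{L^2}^2\,d\vec\varrho_N\Big)^{\frac12}
\end{equation}
for all $N\ge N_0(M)$ and all bounded Borel maps $h:E_M\times E_M\to E_M$. The constant $C$ depends only on $\al$ and $V$. The estimate also holds for $F_N^\dagger$ and $\vec\rho_N$, with the same $b_M$.
\end{theorem}

The field $b_M$ approximates the conditional expectation of $\pi_MF_N$ given $\pi_Mu$. This is the mean force used for coarse-graining in molecular dynamics; see Legoll--Leli\`evre \cite{LL} and also \cite{DLPSS}. Once the low frequencies are given, $h$ is a fixed direction. Thus \eqref{force} requires a bound only on the \emph{operator norm} of the conditional covariance of the force, and not on its trace. In Section~\ref{SEC:force}, we obtain this bound from the Gaussian Poincar\'e inequality.

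\subsection{Dynamical convergence}
The limiting process is defined by the following result on the cubic model. It is \cite[Theorem~1.3]{LTzW}, in the form recalled in \cite[Theorem~1.9]{Liu}.

\begin{theorem}[Liu--Tzvetkov--Wang]\label{THM:GWP}
Let $\vec u(0)$ have law $\vec\rho$ and be independent of $\xi$. Then, for every $s<-\be$, the solutions $\vec u_N^\dagger$ of \eqref{cubic} with initial data $\vec u(0)$ converge almost surely in $C(\R_+;\vec H^s)$ to a process $\vec u$.
\end{theorem}

Here and below, $C(\R_+;\vec H^s)$ carries the topology of locally uniform convergence. We can now state the main theorem.

\begin{theorem}\label{THM:dyn}
Let $1<\al\le\frac98$ and assume \eqref{hyp}. Let $\vec u_N(0)$ and $\vec u(0)$ be independent of $\xi$, with laws $\vec\varrho_N$ and $\vec\rho$, and coupled so that $\vec u_N(0)\to\vec u(0)$ in probability in $\vec H^{s_0}$ for some $s_0<\al-\frac32$. Then, for every $s<\al-\frac32$, the solution $\vec u_N$ of \eqref{macro} converges in probability in $C(\R_+;\vec H^s)$ to the process $\vec u$ of Theorem~\ref{THM:GWP}.
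\end{theorem}

Such couplings exist by Theorem~\ref{THM:meas} and Skorokhod's theorem, and the coupling constructed in \cite{Liu} is one of them. Hence Theorem~\ref{THM:dyn} contains \cite[Theorem~1.10]{Liu}.

In Section~\ref{SEC:dyn}, we compare $\pi_M\vec u_N$ with the Langevin equation with force $b_M$, by means of the backward Kolmogorov equation of the latter. The error has the form of the left-hand side of \eqref{force}, where $h$ is the gradient of the Kolmogorov solution in the velocity variable. Since the noise is white, an energy estimate bounds this gradient independently of $M$.

This energy estimate is a standard device in uniqueness proofs for diffusion operators and Fokker--Planck equations; see \cite{Ebe,BDRS}. Gubinelli--Perkowski \cite{GP} used stationarity and martingale methods to give a short proof of weak universality for KPZ. More recently, Nagoji \cite{Nag} proved uniqueness for the generator of the parabolic $\Phi^4_2$-model on the plane through bounds on the linearized flow, and Barashkov--Di~Ges\`u--Laarne \cite{BDL} asked how far generator methods can be developed for stochastic wave equations. To our knowledge, the combination of the energy estimate with an operator norm bound on the conditional covariance is new in this setting.

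\begin{remark}
Theorem~\ref{THM:GWP} is part of the statement to be proved, and we use nothing from its proof. Without it, our argument still shows that the stationary solutions of \eqref{macro} and \eqref{cubic} converge in law to a common limit. We use no estimate from \cite{Liu} or \cite{LTzW}.
\end{remark}

\begin{remark}
In \cite{LTzW}, frequencies are truncated to cubes. Our proof is unchanged if \eqref{cubic} and $\rho_N$ are truncated in this way. One then takes $\pi_M$ to be the cutoff to a cube as well, since we only use that its frequency set lies between the balls of radii $M$ and $2M$.
\end{remark}

\begin{remark}
The noise is essential to our argument. Liu points out that the pathwise method also applies to the equation without damping and noise. That variant is not part of \cite[Theorem~1.10]{Liu}, and we do not treat it.
\end{remark}

\section{Notations and preliminary lemmas}

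Constants may depend on $\al$, $V$, and moment exponents. They do not depend on the cutoffs $M\le N$ unless we say so. A family of random variables \emph{has bounded moments} if it is bounded in $L^r(\Omega)$ for every $r<\infty$, uniformly in $M$, $N$, and any time parameters. We write $\jb{\cdot,\cdot}$ for the $L^2(\T^3)$-pairing and $(\cdot,\cdot)_{H^\al}$ for the inner product of $H^\al$. We fix
\[
\kappa=\frac{\al-1}{2m+1},\qquad\eps=\frac\kappa4,\qquad\text{so that }\ \be+\eps<\tfrac12 .
\]

\subsection{Function spaces}
Let $\LP_L$, $L=1,2,4,\dots$, be smooth Littlewood--Paley projectors. Set $\|f\|_{\cC^s}=\sup_LL^s\|\LP_Lf\|_{L^\infty}$ and $\delta_yf=f(\cdot+y)-f$. We recall that
\begin{equation}\label{dual}
|\jb{Y,f}|\les\|Y\|_{\cC^{-s}}\sum_LL^s\|\LP_Lf\|_{L^1},\qquad
\|\LP_Lf\|_{L^1}\les\sup_{|y|\le1/L}\|\delta_yf\|_{L^1}\quad(L\ge2).
\end{equation}
If $Y$ has frequencies $\les N$, the sum can be restricted to $L\les N$. We also use the norms
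\[
\|f\|_\cA=\|f\|_{L^6}+\sup_{y\ne0}|y|^{-\frac12}\|\delta_yf\|_{L^3},\qquad
\|f\|_\cB=\|f\|_{L^{3/2}}+\sup_{y\ne0}|y|^{-\frac12}\|\delta_yf\|_{L^{6/5}} .
\]

\begin{lemma}\label{LEM:fs}
\textup{(i)} We have $\|f\|_\cA\les\min(\|f\|_{H^1},\|f\|_{\cC^{1/2}})$, $\|f\|_\cB\les\|f\|_{W^{1,1}}$, and $\|fg\|_\cB\les\|f\|_\cA\|g\|_\cA$.

\noindent\textup{(ii)} If $s<\frac12$, then $|\jb{Y,fg}|\les\|Y\|_{\cC^{-s}}\|f\|_\cA\|g\|_\cB$.

\noindent\textup{(iii)} If $s<1$, then $|\jb{Y,f}|\les\|Y\|_{\cC^{-s}}\|f\|_{W^{1,1}}$ and $\|Yf\|_{H^{-\al}}\les\|Y\|_{\cC^{-s}}\|f\|_{H^1}$.
\end{lemma}

\begin{proof}
The embeddings in (i) follow from $H^1\subset L^6$, $W^{1,1}\subset L^{3/2}$, and
\[
\|\delta_yf\|_{L^3}^2\le\|\delta_yf\|_{L^2}\|\delta_yf\|_{L^6},\qquad
\|\delta_yf\|_{L^{6/5}}^2\le\|\delta_yf\|_{L^1}\|\delta_yf\|_{L^{3/2}} .
\]
The product rule for $\delta_y$ and H\"older's inequality give the last bound in (i). They also give $\|\delta_y(fg)\|_{L^1}\les|y|^{1/2}\|f\|_\cA\|g\|_\cB$, so (ii) follows from \eqref{dual}. Part (iii) follows from \eqref{dual} and
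\begin{equation}\label{leib}
\|fg\|_{W^{1,1}}\les\|f\|_{H^1}\|g\|_{L^2}+\|f\|_{L^2}\|g\|_{H^1}.\qedhere
\end{equation}
\end{proof}

\subsection{On the coefficients}

\begin{lemma}\label{LEM:coef}
We have $\bar a_{j,N}=\bar a_j+O(N^{-2\be})$ and $\bar a_{m,N}=\bar a_m$. The sequence $\lambda_{1,N}$ converges, and $\lambda_{1,N}=O(N^{-2\be})$ if $\bar a_2=0$. In particular,
\begin{equation}\label{coef}
|\lambda_{j,N}|\les N^{-\be(2j-4)_+},\qquad
(\lambda_{1,N},\lambda_{2,N},\lambda_{3,N},\dots)\to(\tfrac a2,\bar a_2,0,\dots).
\end{equation}
\end{lemma}

\begin{proof}
Compare $\sum_{|n|\le N}\jb n^{-2\al}$ with $\int_{|\zeta|\le N}|\zeta|^{-2\al}d\zeta$ on unit cubes. The interior errors are $O(\jb n^{-2\al-1})$, which is summable, and the boundary cubes contribute $O(N^{2-2\al})$. Hence $\sigma_N-\widetilde\sigma N^{2\be}$ converges. With $g$ a standard Gaussian variable, $\bar a_j(\sigma)=\E V^{(2j)}(\sqrt\sigma g)/(2j)!$. This is a polynomial in $\sigma$, it is constant for $j=m$, and $\bar a_1'(\sigma)=6\bar a_2(\sigma)$. Taylor's formula at $\widetilde\sigma$ gives the first claim, as well as
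$\lambda_{1,N}=6\bar a_2(\sigma_N-\widetilde\sigma N^{2\be})+O(N^{-2\be})$.
\end{proof}

From now on, we use only \eqref{hyp}, \eqref{VN}, and the conclusions of Lemma~\ref{LEM:coef}. If $\bar a_2>0$, these also hold for $V_N^\dagger$, with $m=2$. If $\bar a_2=0$, then $V_N^\dagger=0$. In this case Lemma~\ref{LEM:lower}, which is the only estimate that uses positivity, is trivial for $V_N^\dagger$. Thus \emph{everything proved below for $V_N$ also holds for $V_N^\dagger$}.

\subsection{Tools from stochastic analysis}
We use Wick's theorem and the hypercontractive equivalence of moments for Gaussian polynomials of bounded degree. We also use the Gaussian Poincar\'e inequality $\Var(f)\le\E\|Df\|^2$ on Wiener space, where $D$ is the Malliavin derivative. See \cite{Jan,Nua}.

We generate the Gaussian field in two stages, starting with the low frequencies. Equip $E_N$ with the $H^\al$-inner product and let $E_{M,N}=(\pi_N-\pi_M)E_N$. On a space with a filtration $(\F_t)$, let $(W_t)_{0\le t\le1}$ be a standard Brownian motion in $E_M$, and let $(W_t-W_1)_{1\le t\le2}$ be a standard Brownian motion in $E_{M,N}$. Then $\Law(W_2)=(\pi_N)_*\mu_\al$ and $W_1=\pi_MW_2$. Put $\Pi_t=\pi_M$ for $t\le1$ and $\Pi_t=\pi_N-\pi_M$ for $t>1$.

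A \emph{drift} is a progressively measurable process $\theta$ such that $\Pi_t\theta_t=\theta_t$ and all moments of $\int_0^2\|\theta_t\|_{H^\al}^2dt$ are finite. Given a drift, we write
\[
\Theta_t=\int_0^t\theta_{t'}dt',\qquad X_t=W_t+\Theta_t,\qquad\text{so that }X_1=\pi_MX_2 .
\]
The next lemma is due to F\"ollmer \cite{Fol}, and it underlies the Bou\'e--Dupuis formula \cite{BD}. We denote relative entropy by $\Ent$.

\begin{lemma}\label{LEM:Fol}
Let $R$ be a polynomial on $E_N$ which is bounded from below. Let $Z=\E e^{-R(W_2)}$ and $\nu=Z^{-1}e^{-R}\Law(W_2)$.

\noindent\textup{(i)} Every drift satisfies
\[
0\le\Ent(\Law(X_2)\,|\,\nu)\le\E\Big[R(X_2)+\frac12\int_0^2\|\theta_t\|_{H^\al}^2dt\Big]+\log Z .
\]
\textup{(ii)} On a suitable filtered space, there is a drift, called F\"ollmer's drift, for which $\Law(X_2)=\nu$, the conditional law of $X_2$ given $\F_1$ depends only on $X_1$, and almost surely
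\begin{equation}\label{Fol}
R(X_2)+\int_0^2(\theta_t,dW_t)_{H^\al}+\frac12\int_0^2\|\theta_t\|_{H^\al}^2dt=-\log Z .
\end{equation}
\end{lemma}

\begin{proof}
Part (i) restates the bound $\Ent(\Law(X_2)\,|\,\Law(W_2))\le\frac12\E\int_0^2\|\theta_t\|_{H^\al}^2dt$; see \cite[Proposition~1]{Leh}. For (ii), start with a process $X$ distributed as $W$, with its natural filtration, and multiply the probability measure by $Z^{-1}e^{-R(X_2)}$. The two claims on the law of $X_2$ follow from Bayes' formula. By martingale representation and Girsanov's theorem, $X=W+\Theta$ under the new measure, and the logarithm of the density on $\F_t$ equals
$\int_0^t(\theta,dW)_{H^\al}+\frac12\int_0^t\|\theta\|_{H^\al}^2dt'$; see \cite[Theorem~2]{Leh}. At $t=2$, this is \eqref{Fol}. The density is bounded, so stopping and the Burkholder--Davis--Gundy inequality show that all moments of $\int_0^2\|\theta_t\|_{H^\al}^2dt$ are finite.
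\end{proof}

\section{Power counting and stochastic terms}

\subsection{A power-counting estimate}
We call an even function $\Gamma(x)=\sum_n\widehat\Gamma(n)e^{in\cdot x}$ a \emph{propagator} if $0\le\widehat\Gamma(n)\le\jb n^{-2\al}\mathbf 1_{|n|\le2N}$. The covariances $\E[W_t(x)W_{t'}(0)]$ are propagators. So are the kernels of $\Pi_t\jb\nabla^{-2\al}$ and $\pi_N\jb\nabla^{-2\al}$.

Fix a radial function $0\le\chi\in C_c^\infty(\R^3)$ which equals $1$ on $\{|\zeta|\le2\}$. For $\gamma\ge0$, define $\Gamma_\gamma$ by $\widehat\Gamma_\gamma(n)=\jb n^{\gamma-2\al}\chi(n/N)$. Summing the bounds $|\LP_L\Gamma_\gamma(x)|\les L^{2\be+\gamma}(1+L|x|)^{-10}$ over $L\les N$, we obtain, for $\gamma\le1$,
\begin{equation}\label{ker}
|\Gamma_\gamma(x)|\les(|x|+N^{-1})^{-2\be-\gamma}.
\end{equation}
The following lemma is an instance of the classical power counting of Weinberg and Hepp \cite{Wei,Hepp}.

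\begin{lemma}\label{LEM:graph}
Fix a connected multigraph without loops which has $k\ge3$ vertices, all of even degree $d_v$. Attach a propagator $\Gamma^e$ to each edge $e=\{e_+,e_-\}$. Then
\[
\prod_vN^{-\be(d_v-4)_+}\int_{(\T^3)^k}\prod_e\Gamma^e(x_{e_+}-x_{e_-})\,dx\les1 .
\]
If one of the $\widehat\Gamma^e$ vanishes on $\{|n|\le M\}$, the bound improves to $M^{2-2\al}$.
\end{lemma}

\begin{proof}
The integral is a sum of products of the coefficients $\widehat\Gamma^e(n)$, so it is increasing in each of them. We may therefore replace each $\Gamma^e$ by $\Gamma_0$, except that the distinguished propagator, if there is one, is replaced by $M^{2-2\al}\Gamma_{2\al-2}$. We then apply \eqref{ker}.

Given the points $x_v$, choose a minimal spanning tree of the complete graph with edge lengths $|x_v-x_{v'}|+N^{-1}$. Let $r_1\le\dots\le r_{k-1}$ be dyadic numbers in $[N^{-1},1]$ which are comparable to the lengths of its edges. The configurations with a given tree and given $r_i$ have volume $\les\prod_ir_i^3$. By minimality, $|x_v-x_{v'}|+N^{-1}\gtrsim r_{vv'}$, where $r_{vv'}$ is the largest $r_i$ on the path of the tree from $v$ to $v'$.

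Let $\mathcal P(r)$ be the partition of the vertices into the clusters connected by tree edges with $r_i\le r$. Let $e(S)$ be the number of edges of the multigraph inside a set $S$, and let $\partial S$ be the number of edges leaving $S$. Writing $r_i^{-1}=\exp\int_{r_i}^1\frac{dr}r$, and likewise for $N$, we get
\begin{equation}\label{hepp}
\prod_vN^{-\be(d_v-4)_+}\prod_er_{e_+e_-}^{-2\be}\prod_ir_i^3
=\exp\int_{1/N}^1\sum_{S\in\mathcal P(r)}\omega(S)\,\frac{dr}r,
\end{equation}
where
\begin{align*}
\omega(S)&=2\be e(S)-\be\sum_{v\in S}(d_v-4)_+-3(|S|-1)\\
&=\be\sum_{v\in S}\min(d_v,4)-\be\,\partial S-3(|S|-1).
\end{align*}
If $|S|=1$, then $\omega(S)\le0$. If $|S|=2$, then $\partial S$ is positive and even, so $\omega(S)\le6\be-3=-6(\al-1)$. If $|S|\ge3$, then $\omega(S)\le12\be-6=-12(\al-1)$. Hence \eqref{hepp} is at most $r_1^{6(\al-1)}$. The distinguished edge gives an additional factor of at most $M^{2-2\al}r_1^{-2(\al-1)}$. In both cases, the sum over the trees and over $r_1\le\dots\le r_{k-1}\le1$ converges.
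\end{proof}

\subsection{Regularity of stochastic terms}
Let $\wick{W_t^l}=H_l(W_t;\E W_t(0)^2)$, so that $d\,\wick{W_t^l}=l\,\wick{W_t^{l-1}}\,dW_t$. For $l\le2m$ and $1\le i\le\min(l,3)$, put $Y_{l,i}(t)=N^{(i-l)\be}\,\wick{W_t^l}$ and $Y_{l,i}=Y_{l,i}(2)$. We define the martingales
\[
A_t'=\sum_{j=1}^m2j\lambda_{j,N}\,\wick{W_t^{2j-1}},\qquad
A_t''=\sum_{j=1}^m2j(2j-1)\lambda_{j,N}\,\wick{W_t^{2j-2}},
\]
whose final values are $A'=V_N'(W_2)$ and $A''=V_N''(W_2)$. We also set
\[
\dot\ZZ_t=\Pi_t\jb\nabla^{-2\al}A_t',\qquad
\ZZ_t=\int_0^t\dot\ZZ_{t'}dt',\qquad
G_t=\frac12\jb{A'',\ZZ_t^2}-\frac12\int_0^t\|\dot\ZZ_{t'}\|_{H^\al}^2dt' .
\]

\begin{lemma}\label{LEM:K}
There is a function $K\ge1$ of $W$ with bounded moments such that, for $\tau=1,2$,
\begin{align}
\max_{l,i}\|Y_{l,i}\|_{\cC^{-i\be-\eps}}+\|A''\|_{\cC^{-2\be-\eps}}+\|A_t''\|_{L^2_t\cC^{-2\be-\eps}}+\|\ZZ_\tau\|_{\cC^{1/2}}&\le K,\label{K1}\\
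\|\pi_N(A''\ZZ_\tau)\|_{H^{-\al}}+\|\pi_N(A_t''\ZZ_t)\|_{L^2_tH^{-\al}}+|G_2-\E G_2|&\le K,\label{K2}\\
\|\ZZ_2-\ZZ_1\|_{\cC^{1/2}}+\|\pi_N(A''\ZZ_2)-\pi_M(A''\ZZ_1)\|_{H^{-\al}}&\le M^{1-\al}K .\label{K3}
\end{align}
\end{lemma}

\begin{proof}
Let $\Pi$ be any Fourier projection, and let $p_L$ be the heat kernel on $\T^3$ at time $L^{-2}$. By \eqref{ker} and $2i\be<3$,
\[
\E|\LP_L\Pi Y_{l,i}(t,x)|^2\les N^{2(i-l)\be}\sum_ne^{-|n|^2/L^2}\,\widehat{\Gamma_0^l}(n)
\les\int_{\T^3}|y|^{-2i\be}p_L(y)\,dy\les L^{2i\be}.
\]
By hypercontractivity and Bernstein's inequality, $\|\Pi Y_{l,i}(t)\|_{\cC^{-i\be-\eps}}$ has bounded moments. By \eqref{coef}, $A_t''$ is a linear combination of $1$ and the $Y_{l,2}(t)$ with bounded coefficients, and $A_t'$ is such a combination of $Y_{1,1}(t)$ and the $Y_{l,3}(t)$. Thus $\dot\ZZ_t$ has bounded moments in $\cC^{2\al-3\be-\eps}$. Since $2\al-3\be-\eps>\frac12+(\al-1)$, this treats \eqref{K1} and the first term of \eqref{K3}.

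For the other terms, hypercontractivity and Minkowski's inequality reduce the problem to bounding, at fixed times,
\[
\E\|\Pi(A_t''\dot\ZZ_{t'})\|_{H^{-\al}}^2,\qquad
\Var\big(\|\dot\ZZ_t\|_{H^\al}^2\big),\qquad
\Var\big(\jb{A'',\dot\ZZ_t\dot\ZZ_{t'}}\big),
\]
where $\Pi=\pi_N$ or $\Pi=\pi_N-\pi_M$. Regard each factor $A_t'$ or $A_t''$ as a vertex, and each kernel of a projected $\jb\nabla^{-2\al}$ as an edge. The three random variables are then paths with $4$, $2$, and $3$ vertices. Wick's theorem adds further propagators between distinct vertices, after which a vertex with coefficient $\lambda_{j,N}$ has degree $2j$. In a variance, only the pairings which join the two copies of the path survive. We obtain connected graphs with $4$, $4$, and $6$ vertices, and by \eqref{coef} we can apply Lemma~\ref{LEM:graph}. This treats \eqref{K2}. Finally,
\[
\pi_N(A''\ZZ_2)-\pi_M(A''\ZZ_1)=\pi_N\big(A''(\ZZ_2-\ZZ_1)\big)+(\pi_N-\pi_M)(A''\ZZ_1).
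\]
Each graph coming from either term has an edge supported in $\{|n|>M\}$, which gives \eqref{K3}.
\end{proof}

\section{Convergence of the Gibbs measures}\label{SEC:meas}

In this section, we prove Theorem~\ref{THM:meas}.

\subsection{Setup and deterministic estimates}
Let $R(\phi)=\int_{\T^3}V_N(\phi)dx$. For $\Theta\in E_N$, we have
\begin{equation}\label{taylor}
R(W_2+\Theta)=R(W_2)+\jb{A',\Theta}+\tfrac12\jb{A'',\Theta^2}+Q(\Theta),
\end{equation}
where
\begin{equation}\label{Q}
Q(\Theta)=\sum_{j=2}^m\ \sum_{\substack{k+l=2j\\k\ge3,\ l\ge0}}\binom{2j}k\lambda_{j,N}\jb{\wick{W_2^l},\Theta^k}.
\end{equation}
Given a drift, we set
\[
\Ups_t=\Theta_t+\ZZ_t,\qquad\cY=\int_0^2\|\dot\Ups_t\|_{H^\al}^2dt,\qquad\cD=K+\cY^{\frac12}.
\]
Since the two stages are orthogonal, $\|\Ups_t\|_{H^\al}^2\le\cY$ for all $t$.

Let $\tau\in\{1,2\}$. It\^o's formula gives
\[
R(W_2)=\int_0^2(\dot\ZZ_t,dW_t)_{H^\al},\qquad
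\jb{A',\Theta_\tau}=\int_0^\tau(\dot\ZZ_t,\theta_t)_{H^\al}dt+\int_0^2\jb{A_t''\Theta_{t\wedge\tau},dW_t}.
\]
We insert these identities into \eqref{taylor} and complete the square. This yields
\begin{equation}\label{ident}
\begin{split}
R(W_2+\Theta_\tau)+\int_0^\tau(\theta_t,dW_t)_{H^\al}&+\frac12\int_0^\tau\|\theta_t\|_{H^\al}^2dt\\
&=G_\tau+\frac12\int_0^\tau\|\dot\Ups_t\|_{H^\al}^2dt+S_\tau+\mathcal M_\tau,
\end{split}
\end{equation}
where
\begin{align*}
S_\tau&=\tfrac12\jb{A'',\Ups_\tau^2}-\jb{A''\ZZ_\tau,\Ups_\tau}+Q(\Theta_\tau),\\
\mathcal M_\tau&=\int_0^2(\dot\ZZ_t+\mathbf 1_{t\le\tau}\theta_t,dW_t)_{H^\al}+\int_0^2\jb{A_t''\Theta_{t\wedge\tau},dW_t}.
\end{align*}
Taking expectations, we obtain
\begin{equation}\label{J}
J_\tau(\theta):=\E\Big[R(W_2+\Theta_\tau)+\frac12\int_0^\tau\|\theta_t\|_{H^\al}^2dt\Big]
=\E\Big[G_\tau+\frac12\int_0^\tau\|\dot\Ups_t\|_{H^\al}^2dt+S_\tau\Big].
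\end{equation}

We first prove upper bounds, in which we can afford any power of $\cD$. For $\Theta\in E_N$, let
\[
D(\Theta)=K+\|\Theta\|_\cA+N^{-\be}\|\Theta\|_{L^\infty}.
\]
The Cauchy--Schwarz inequality gives $\|\Ups\|_{L^\infty}\les N^\be\|\Ups\|_{H^\al}$ on $E_N$. By Lemma~\ref{LEM:fs}~(i) and \eqref{K1}, it follows that
\begin{equation}\label{D}
D(\Ups_\tau-\ZZ_{\tau'})\les\cD\qquad\text{for }\tau,\tau'\in\{1,2\}.
\end{equation}

\begin{lemma}\label{LEM:upper}
For $\Theta,\Theta'\in E_N$ and smooth $f$, we have
\begin{align}
|\jb{V_N''(W_2+\Theta),f}|&\les D(\Theta)^{2m}\|f\|_{W^{1,1}},\label{hess}\\
|Q(\Theta)-Q(\Theta')|&\les\big(D(\Theta)+D(\Theta')\big)^{2m}\|\Theta-\Theta'\|_\cA .\label{lip}
\end{align}
Moreover, every drift satisfies
\begin{equation}\label{Sdiff}
|S_2-S_1|\les M^{1-\al}\cD^{2m+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=N^{-\be}\Theta$. The difference $V_N''(W_2+\Theta)-A''$ is a linear combination, with bounded coefficients, of the terms $Y_{l,1}\psi^{k-3}\Theta$ with $3\le k\le2m-1$ and the terms $\psi^{k-4}\Theta^2$ with $4\le k\le2m$. We have
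\[
\|\psi^{k-3}\Theta\|_\cA\les\|\psi\|_{L^\infty}^{k-3}\|\Theta\|_\cA,\qquad
\|\psi^{k-4}\Theta^2\|_{L^3}\le\|\psi\|_{L^\infty}^{k-4}\|\Theta\|_\cA^2 .
\]
Lemma~\ref{LEM:fs}~(ii) and H\"older's inequality therefore give
\[
|\jb{V_N''(W_2+\Theta)-A'',f}|\les D(\Theta)^{2m-2}\|f\|_\cB .
\]
Together with Lemma~\ref{LEM:fs}~(i) and (iii), this proves \eqref{hess}. It also proves \eqref{lip}, because the derivative of $Q$ at $\Theta$ in the direction $\phi$ equals $\int_0^1\jb{V_N''(W_2+t\Theta)-A'',\Theta\phi}dt$.

For the last claim, we use $\Ups_1=\pi_M\Ups_2$ to write
\[
S_2-S_1=\tfrac12\jb{A''(\Ups_2-\Ups_1),\Ups_2+\Ups_1}-\jb{\pi_N(A''\ZZ_2)-\pi_M(A''\ZZ_1),\Ups_2}+Q(\Theta_2)-Q(\Theta_1).
\]
Since $\|\Ups_2-\Ups_1\|_{H^1}\le M^{1-\al}\cD$, the bound \eqref{Sdiff} follows from Lemma~\ref{LEM:fs}, \eqref{K3}, and \eqref{lip}.
\end{proof}

We next prove the lower bound.

\begin{lemma}\label{LEM:lower}
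Every drift satisfies $S_2\ge-\frac14\|\Ups_2\|_{H^\al}^2-CK^C$.
\end{lemma}

\begin{proof}
We drop the time index. Let $d\ge4$ be the lowest degree which occurs in $\sum_{j\ge2}\bar a_jz^{2j}$. For $z\in\R$, write $\psi=N^{-\be}z$ and
\[
P(z)=N^{4\be}(\psi^d+\psi^{2m}),\qquad w(z)=1+z^2+P(z).
\]
Set $\cE=K^2+\|\Ups\|_{H^\al}^2+\int P(\Theta)dx$, so that $\int w(\Theta)dx\les\cE$. By Young's inequality, it suffices to find $c>0$ such that
\begin{equation}\label{goal}
S_2\ge c\int P(\Theta)dx-CK^2\cE^{1-c}.
\end{equation}

\smallskip\noindent\textbf{Step 1:} We sort the terms of $Q$. By \eqref{hyp}, we have $N^{4\be}\sum_{j\ge2}\bar a_j\psi^{2j}\ge cP(z)$. After the integral of this polynomial is subtracted from \eqref{Q}, every remaining term is a bounded multiple of $\jb{Y,g(\Theta)}$, where $Y$ has frequencies $\les N$ and, for some $i\in\{1,2\}$,
\[
\|Y\|_{\cC^{-i\be-\eps}}\les K,\qquad g(z)=N^{(4-i)\be}\psi^k,\qquad3\le k\le2m-1,\qquad k\ge d-1\ \text{ if }i=1 .
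\]
Indeed, for $l\ge2$ we take $i=2$ and $Y=Y_{l,2}$. For $l=1$ and $2j\ge d$, we take $i=1$ and $Y=W_2$. The other terms have $l\le1$ and $j<m$, and they carry the factor $\bar a_{j,N}-\bar a_j=O(N^{-2\be})$. For these, we take $i=2$ and $Y=W_2^l$.

For every $\Lambda\ge1$, such a function $g$ satisfies
\begin{alignat}{2}
|g|&\le w^{1-\frac1{2m}}&&\text{on }\R,\label{g1}\\
|g|&\le\Lambda^{-1}N^{-i\be}w&&\text{if }|\psi|\ge\Lambda,\label{g2}\\
|g'|&\les\Lambda^{2m}\min\big(w^{\frac12},N^{(1-i)\be}w\big)\qquad&&\text{if }|\psi|\le\Lambda .\label{g3}
\end{alignat}
For $|\psi|\ge1$, both \eqref{g1} and \eqref{g2} follow from $w\ge N^{4\be}\psi^{2m}$. For $|\psi|\le1$, the bound \eqref{g1} follows from
\[
N^{3\be}|\psi|^{d-1}\le(N^{4\be}\psi^d)^{1-\frac1d}\qquad\text{and}\qquad
N^{2\be}|\psi|^3\le(z^2)^{1-\frac1m}(N^{4\be}\psi^{2m})^{\frac1{2m}}
\]
in the cases $i=1$ and $i=2$, respectively. For \eqref{g3}, note that $|g'|\les\Lambda^{2m}N^{2\be}|\psi|^{d/2}$ if $i=1$, since $k-1\ge d/2$. If $i=2$, then $|g'|\les\Lambda^{2m}\min(|z|,N^{-\be}z^2)$.

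\smallskip\noindent\textbf{Step 2:} We estimate $\jb{Y,g(\Theta)}$. Let $L\les N$ and $|y|\le L^{-1}$. At the points $x$ where both $|\Theta(x)|$ and $|\Theta(x+y)|$ are at most $\Lambda N^\be$, we use \eqref{g3} and the mean value theorem. At the other points, we apply \eqref{g2} to the larger of these two values. This gives
\begin{align*}
\|\delta_yg(\Theta)\|_{L^1}
&\les\Lambda^{2m}\big(\cE^{\frac12}\|\delta_y\Ups\|_{L^2}+N^{(1-i)\be}\cE\|\delta_y\ZZ\|_{L^\infty}\big)+\Lambda^{-1}N^{-i\be}\cE\\
&\les K\cE L^{-i\be}\big(\Lambda^{2m}L^{1-\al}+\Lambda^{-1}\big),
\end{align*}
where we used $\|\delta_y\Ups\|_{L^2}\le L^{-1}\cE^{1/2}$, $\|\delta_y\ZZ\|_{L^\infty}\les KL^{-1/2}$, and $\be-\frac12=1-\al$. We choose $\Lambda=L^\kappa$, so that the right-hand side is $\les K\cE L^{-i\be-\kappa}$. By \eqref{g1}, we also have $\|g(\Theta)\|_{L^1}\les\cE^{1-\frac1{2m}}$. Taking the geometric mean of these bounds and using \eqref{dual}, we get
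\[
\|\LP_Lg(\Theta)\|_{L^1}\les K\cE^{1-\frac1{4m}}L^{-i\be-\frac\kappa2},\qquad\text{and hence}\qquad
|\jb{Y,g(\Theta)}|\les K^2\cE^{1-\frac1{4m}} .
\]

\smallskip\noindent\textbf{Step 3:} We treat the terms containing $A''$. By \eqref{K2}, $|\jb{A''\ZZ,\Ups}|\le K\cE^{1/2}$. By Lemma~\ref{LEM:fs}~(iii) and \eqref{leib},
\[
|\jb{A'',\Ups^2}|\les\|A''\|_{\cC^{-2\be-2\eps}}\,\cE^{\frac12}\big(K+\|\Theta\|_{L^2}\big).
\]
If $\bar a_2>0$, then $d=4$ and $\|\Theta\|_{L^2}\les\cE^{1/4}$, which proves \eqref{goal}. If $\bar a_2=0$, then $\lambda_{1,N}$ and $\lambda_{2,N}$ are $O(N^{-2\be})$. The other terms of $A''$ are bounded multiples of $N^{-\be}Y_{l,3}$ and have frequencies $\les N$. Thus $\|A''\|_{\cC^{-2\be-2\eps}}\les N^{-\eps}K$. Since $\|N^{-\be}\Theta\|_{L^2}\les\cE^{1/4}$, we have
\[
N^{-\eps}\|\Theta\|_{L^2}=\|\Theta\|_{L^2}^{1-\eps/\be}\|N^{-\be}\Theta\|_{L^2}^{\eps/\be}\les\cE^{\frac12-\frac\eps{4\be}},
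\]
and \eqref{goal} follows again.
\end{proof}

\subsection{Moments of F\"ollmer's drift}

\begin{proposition}\label{PROP:mom}
For F\"ollmer's drift of $R$, the random variable $\cD$ has bounded moments.
\end{proposition}

\begin{proof}
The drift $-\dot\ZZ$ has $\Ups=0$. By Lemma~\ref{LEM:Fol}~(i), \eqref{J}, and \eqref{lip}, we therefore have
\[
-\log Z\le\E G_2+\E Q(-\ZZ_2)\le\E G_2+C .
\]
For F\"ollmer's drift, \eqref{Fol} and \eqref{ident} give $G_2+\frac12\cY+S_2+\mathcal M_2=-\log Z$ almost surely. Lemma~\ref{LEM:lower} and \eqref{K2} then imply
\[
\tfrac14\cY\le CK^C+|\mathcal M_2| .
\]
By Lemma~\ref{LEM:fs}~(iii), \eqref{K1}, and \eqref{K2}, the quadratic variation of the stochastic integral $\mathcal M_2$ is at most
\[
2\cY+2\int_0^2\|\pi_N(A_t''\Ups_t-A_t''\ZZ_t)\|_{H^{-\al}}^2dt\les K^2(1+\cY).
\]
The Burkholder--Davis--Gundy and H\"older inequalities yield
$\|\cY\|_{L^r}\les1+\|K\|_{L^{2r}}\|1+\cY\|_{L^r}^{1/2}$. Since $\|\cY\|_{L^r}$ is finite, it is bounded uniformly in $M$ and $N$.
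\end{proof}

\subsection{Convergence of the marginals}

\begin{proposition}\label{PROP:ent}
We have $\limsup_{N\to\infty}\Ent\big((\pi_M)_*\varrho_N\,|\,(\pi_M)_*\rho_M\big)\les M^{1-\al}$.
\end{proposition}

\begin{proof}
Fix $M$. Let $R^\dagger(\phi)=\int V_M^\dagger(\phi)dx$ on $E_M$, and let $Z^\dagger=\E e^{-R^\dagger(W_1)}$. We compare two drifts, which may be defined on different spaces. The first is F\"ollmer's drift $\theta$ of $R$. The second, $\theta^\dagger$, is given on $[0,1]$ by F\"ollmer's drift of $R^\dagger$. We enlarge its probability space by an independent second stage, and we put $\theta^\dagger=-\dot\ZZ$ on $(1,2]$.

For $\theta$, the variable $\cD$ has bounded moments. For $\theta^\dagger$, we apply Proposition~\ref{PROP:mom} to $V_M^\dagger$ with both cutoffs equal to $M$. It bounds the moments of $\int_0^1\|\theta_t^\dagger+\dot\ZZ_t^\dagger\|_{H^\al}^2dt$, where $\ZZ^\dagger$ is built from $V_M^\dagger$. On $[0,1]$, the difference $\dot\ZZ_t-\dot\ZZ_t^\dagger$ is a polynomial in $W_t\in E_M$ whose coefficients tend to $0$ as $N\to\infty$, by \eqref{coef}. Hence both drifts satisfy $\E\cD^{2m+1}\le C$ for large $N$, with $C$ independent of $M$.

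By \eqref{J} and \eqref{Sdiff}, we obtain
\begin{align*}
J_2(\theta)-J_1(\theta)&\ge\E[G_2-G_1]-CM^{1-\al},\\
J_2(\theta^\dagger)-J_1(\theta^\dagger)&\le\E[G_2-G_1]+CM^{1-\al}.
\end{align*}
Lemma~\ref{LEM:Fol} gives $J_2(\theta)=-\log Z\le J_2(\theta^\dagger)$. Therefore $J_1(\theta)\le J_1(\theta^\dagger)+CM^{1-\al}$.

For either drift, we average over $W_2-W_1$, which is independent of $\F_1$, and find
\[
\E R(W_2+\Theta_1)=\sum_{j=1}^m\lambda_{j,N}\,\E\int_{\T^3}H_{2j}(X_1;\sigma_M)dx=\E R^\dagger(X_1)+o(1)
\]
as $N\to\infty$. Here we used \eqref{coef} and the fact that the moments of $X_1=W_1-\ZZ_1+\Ups_1\in E_M$ stay bounded. Thus $J_1(\theta^\dagger)=-\log Z^\dagger+o(1)$. For the drift $\theta$, the law of $X_1$ is $(\pi_M)_*\varrho_N$. Lemma~\ref{LEM:Fol}~(i), applied to $R^\dagger$, now gives
\[
\Ent\big((\pi_M)_*\varrho_N\,|\,(\pi_M)_*\rho_M\big)\le J_1(\theta)+\log Z^\dagger+o(1)\le CM^{1-\al}+o(1).\qedhere
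\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:meas}]
Proposition~\ref{PROP:ent} also holds with $\rho_N$ in place of $\varrho_N$. By Pinsker's inequality, for $M_0\le M$,
\[
\limsup_{N,N'\to\infty}\|(\pi_{M_0})_*\varrho_N-(\pi_{M_0})_*\rho_{N'}\|_{\rm TV}\les M^{(1-\al)/2}.
\]
Letting $M\to\infty$, we see that both sequences of marginals converge in total variation to the same limit, which must be $(\pi_{M_0})_*\rho$. Part (ii) follows from Proposition~\ref{PROP:ent} and Pinsker's inequality by letting $N\to\infty$. Under $\varrho_N$, the field $\pi_Nu$ has the law of $W_2-\ZZ_2+\Ups_2$ for F\"ollmer's drift, while $(1-\pi_N)u$ has the same law as under $\mu_\al$. The moment bounds thus follow from Proposition~\ref{PROP:mom}. They give tightness on $H^s$, and hence weak convergence.
\end{proof}

\section{Construction of the effective force}\label{SEC:force}

In this section, we prove Theorem~\ref{THM:force}. We use F\"ollmer's drift of $R$, so that $X_2$ has the law of $\pi_Nu$ under $\varrho_N$. From now on, gradients and covariance matrices on $E_M$ refer to the $L^2$-inner product.

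\subsection{The conditional covariance}

\begin{proposition}\label{PROP:cov}
Under $\varrho_N$, we have
\[
\E\big\|\Cov\big(\pi_MF_N(u)\,\big|\,\pi_Mu\big)\big\|_{\rm op}\les M^{2-2\al}.
\]
\end{proposition}

\begin{proof}
The linear part of $\pi_MF_N(u)$ is a function of $\pi_Mu$. By Lemma~\ref{LEM:Fol}~(ii), conditioning $X_2$ on $X_1$ is the same as conditioning it on $\F_1$. We claim that, for each deterministic $h\in E_M$ with $\|h\|_{L^2}\le1$,
\begin{equation}\label{var}
\Var\big(\jb{h,V_N'(X_2)}\,\big|\,\F_1\big)\les M^{2-2\al}\,\E[\cD^{4m+2}\,|\,\F_1].
\end{equation}
Taking the supremum over a countable dense set of $h$ and using Proposition~\ref{PROP:mom}, we then obtain the result.

Let $k\in E_{M,N}$. Since $h$ has low frequencies and $k$ has high frequencies, \eqref{leib} gives $\|hk\|_{W^{1,1}}\les M^{1-\al}\|k\|_{H^\al}$. By \eqref{hess},
\begin{equation}\label{offdiag}
|\jb{V_N''(W_2+\Theta),hk}|\les M^{1-\al}D(\Theta)^{2m}\|k\|_{H^\al}.
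\end{equation}
Let $\widetilde X=W_2-\ZZ_2+\Ups_1$. Then $X_2-\widetilde X=\Ups_2-\Ups_1\in E_{M,N}$. Integrating \eqref{offdiag} along the segment from $\widetilde X$ to $X_2$ and using \eqref{D}, we get
\[
|\jb{h,V_N'(X_2)-V_N'(\widetilde X)}|\les M^{1-\al}\cD^{2m+1}.
\]
It therefore suffices to prove \eqref{var} with $\widetilde X$ in place of $X_2$.

Given $\F_1$, the variable $\widetilde X$ is a polynomial functional of the Brownian motion $(W_t-W_1)_{1\le t\le2}$. Shift this Brownian motion by a path $k_t\in E_{M,N}$ with $k_1=0$ and $\int_1^2\|\dot k_t\|_{H^\al}^2dt\le1$. The derivative of $\widetilde X$ in this direction is
\[
k_2-\int_1^2\Pi_t\jb\nabla^{-2\al}(A_t''k_t)\,dt\in E_{M,N}.
\]
Its $H^\al$-norm is $\les K$ by Lemma~\ref{LEM:fs}~(iii) and \eqref{K1}. By \eqref{offdiag}, the Malliavin derivative of $\jb{h,V_N'(\widetilde X)}$ has norm $\les M^{1-\al}\cD^{2m+1}$. The Gaussian Poincar\'e inequality now gives \eqref{var}.
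\end{proof}

\subsection{The conditional mean}
Let $\{e_n\}_{n\in\Z^3}$ be the real trigonometric orthonormal basis of $L^2(\T^3)$, and let $\partial_n$ be the derivative in the direction $e_n$. The law of $\pi_Nu$ has density proportional to $e^{-U}$ on $E_N$, where $U(u)=\frac12\|u\|_{H^\al}^2+R(u)$. For $e_n\in E_N$, we have
\[
\partial_nU=\jb{F_N,e_n},\qquad\partial_n^2U=\jb n^{2\al}+\jb{V_N''(u),e_n^2}.
\]
We claim that, for every $r<\infty$,
\begin{equation}\label{Fmom}
\|\partial_n^2U\|_{L^r(\varrho_N)}\les\jb n^{2\al},\qquad\|\jb{F_N,e_n}\|_{L^r(\varrho_N)}\les\jb n^\al .
\end{equation}
The first bound follows from \eqref{hess} and Proposition~\ref{PROP:mom}. For even $r$, integration by parts gives
$\E(\partial_nU)^r=(r-1)\E[(\partial_nU)^{r-2}\partial_n^2U]$,
so the second bound follows from the first by H\"older's inequality. The second bound also holds for $e_n\notin E_N$, since $\jb{F_N,e_n}$ is then a centered Gaussian variable of variance $\jb n^{2\al}$.

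\begin{proof}[Proof of Theorem~\ref{THM:force}]
Fix $M$. Let $\phi_N^2$, with $\phi_N>0$, be the smooth density of $(\pi_M)_*\varrho_N$. Let $\bar F_N(q)=\E[\pi_MF_N(u)\,|\,\pi_Mu=q]$. Differentiation under the integral sign gives
\[
2\nabla\phi_N=-\bar F_N\phi_N,\qquad
\frac{\Delta\phi_N}{\phi_N}=\frac12\sum_{e_n\in E_M}\E\big[(\partial_nU)^2-\partial_n^2U\,\big|\,\pi_Mu=q\big]-\frac14\|\bar F_N\|_{L^2}^2 .
\]
By \eqref{Fmom} and Jensen's inequality, the sequence $\phi_N$ is bounded in the Sobolev space $H^2(E_M,dq)$, with a bound depending on $M$. By Theorem~\ref{THM:meas}~(i), $\phi_N\to\phi$ in $L^2(dq)$, where $\phi^2$ is the density of $(\pi_M)_*\rho$. By interpolation, $\phi_N\to\phi$ in $H^1(E_M,dq)$.

The vector field $-2\nabla\phi/\phi$ belongs to $L^2(\phi^2dq)$, and $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$. We can therefore choose $b_M\in C_c^\infty(E_M;E_M)$ with $\|2\nabla\phi+b_M\phi\|_{L^2(dq)}<M^{1-\al}$. This choice depends only on $\rho$ and $M$. For all large $N$, we then have
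\begin{equation}\label{mean}
\|\bar F_N-b_M\|_{L^2(\phi_N^2dq)}=\|2\nabla\phi_N+b_M\phi_N\|_{L^2(dq)}\le M^{1-\al}.
\end{equation}
Under $\vec\varrho_N$, the velocity is independent of $u$. Hence
\[
\E\Big[\big|\jb{h(\pi_M\vec u),F_N(u)-\bar F_N(\pi_Mu)}\big|\,\Big|\,\pi_M\vec u\Big]
\le\|h(\pi_M\vec u)\|_{L^2}\,\big\|\Cov(\pi_MF_N(u)\,|\,\pi_Mu)\big\|_{\rm op}^{\frac12}.
\]
Now \eqref{force} follows from the Cauchy--Schwarz inequality, Proposition~\ref{PROP:cov}, and \eqref{mean}. The proof for $F_N^\dagger$ and $\vec\rho_N$ is the same, with the same $\phi$.
\end{proof}

\section{Dynamical weak universality}\label{SEC:dyn}

In this section, we prove Theorem~\ref{THM:dyn}. We write $\xi=\dt B$, where $B$ is a cylindrical Wiener process on $L^2(\T^3)$, with paths in $C(\R_+;H^{-2})$. Let $(\mathcal G_t)$ be the filtration generated by $\vec u_N(0)$ and $B$. We fix $T>0$.

\subsection{Comparison with the effective dynamics}
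The process $x_t=(q_t,p_t)=\pi_M\vec u_N(t)$ satisfies
\[
dq=p\,dt,\qquad dp=-\big(p+\pi_MF_N(u_N)\big)dt+\sqrt2\,\pi_MdB .
\]
Let $\tilde x=(\tilde q,\tilde p)$ solve the same system with $b_M(\tilde q)$ in place of $\pi_MF_N(u_N)$. For $k\in E_M$ and $f\in C_b^\infty(E_M\times E_M;\mathbb C)$, define
\[
P_t^kf(x)=\E\big[e^{i\jb{k,B_t}}f(\tilde x_t)\,\big|\,\tilde x_0=x\big].
\]
The diffusion $(\tilde x,\pi_MB)$ has additive noise and a smooth drift with bounded derivatives. Hence $P_t^kf$ is bounded in $C_b^\infty$ for $t\le T$, and the function $e^{i\jb{k,y}}P_t^kf(x)$ of $(t,x,y)$ is a classical solution of the Kolmogorov equation of this diffusion; see \cite[Chapter~5]{Fri}. Clearly, $|P_t^kf|\le\sup|f|$. The exponential factor will let us keep track of the joint law with the noise.

\begin{lemma}\label{LEM:comp}
Let $|f|\le1$, $0\le t'<t\le T$, and $N\ge N_0(M)$. Then
\[
\E\Big|\E\big[e^{i\jb{k,B_t-B_{t'}}}f(x_t)\,\big|\,\mathcal G_{t'}\big]-P_{t-t'}^kf(x_{t'})\Big|\le C(T,\|k\|_{L^2})\,M^{1-\al}.
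\]
\end{lemma}

\begin{proof}
For $t'\le r\le t$, put
\[
g_r=P_{t-r}^kf(x_r),\qquad h_r=(\nabla_pP_{t-r}^kf)(x_r),\qquad\eta_r=e^{i\jb{k,B_r-B_{t'}}}.
\]
The equations for $x$ and $\tilde x$ differ only in the force. By It\^o's formula and the Kolmogorov equation,
\begin{equation}\label{ito}
d(\eta_rg_r)=\eta_r\jb{\sqrt2h_r+ig_rk,dB_r}+\eta_r\jb{h_r,b_M(q_r)-F_N(u_N(r))}\,dr .
\end{equation}
The quantity to be estimated is therefore at most
\[
\mathcal R=\E\int_{t'}^t\big|\jb{h_r,b_M(q_r)-F_N(u_N(r))}\big|\,dr .
\]
Let $I^2=\E\int_{t'}^t\|h_r\|_{L^2}^2dr$, which is finite. Since $\vec u_N(r)$ has law $\vec\varrho_N$ and $h_r$ is a function of $\pi_M\vec u_N(r)$, we can apply Theorem~\ref{THM:force} to the real and imaginary parts of $h_r$. This gives
\[
\mathcal R\le CT^{\frac12}M^{1-\al}I .
\]
On the other hand, $|\eta_rg_r|\le1$. Applying It\^o's formula to $|\eta_rg_r|^2$ and using \eqref{ito}, we obtain
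\[
\E\int_{t'}^t\|\sqrt2h_r+ig_rk\|_{L^2}^2dr\le1+2\mathcal R .
\]
Hence $I^2\le1+T\|k\|_{L^2}^2+CT^{1/2}I$. It follows that $I\le C(T,\|k\|_{L^2})$, which proves the lemma.
\end{proof}

\subsection{Convergence in law}

\begin{proposition}\label{PROP:law}
For every $s<-\be$, the pair $(\vec u_N,B)$ converges in law to $(\vec u,B)$ in the space $C([0,T];\vec H^s\times H^{-2})$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We prove tightness. By \eqref{Fmom}, $\|F_N\|_{H^{-2-\al}}$ has bounded moments under $\varrho_N$. The equation \eqref{macro} and stationarity then give
\[
\|\vec u_N(t)-\vec u_N(t')\|_{L^r(\Omega;\vec H^{-2})}\les_T|t-t'|^{\frac12}
\]
for every $r<\infty$. Fix $s<s'<-\be$. We interpolate this bound with the moment bounds of Theorem~\ref{THM:meas} at a regularity between $s'$ and $-\be$. We obtain the bound $|t-t'|^\gamma$ in $L^r(\Omega;\vec H^{s'})$, with $\gamma>0$ independent of $r$. Tightness in $C([0,T];\vec H^s)$ follows from Kolmogorov's criterion and the Arzel\`a--Ascoli theorem.

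\smallskip\noindent\textbf{Step 2:} We identify the limit. Fix $M_0$, times $0=t_0<\dots<t_n\le T$, vectors $k_j\in E_{M_0}$, and functions $f_j\in C_b^\infty(E_{M_0}\times E_{M_0};\mathbb C)$ with $|f_j|\le1$. The expectations of the functionals
\[
\Phi(\vec u,B)=f_0(\pi_{M_0}\vec u(0))\prod_{j=1}^ne^{i\jb{k_j,B_{t_j}-B_{t_{j-1}}}}f_j(\pi_{M_0}\vec u(t_j))
\]
determine the joint law. For $M\ge M_0$, regard the $f_j$ as functions on $E_M\times E_M$ and put
\[
\Psi_M=f_0\,P^{k_1}_{t_1-t_0}\Big(f_1\,P^{k_2}_{t_2-t_1}\big(f_2\cdots P^{k_n}_{t_n-t_{n-1}}f_n\big)\Big).
\]
We apply Lemma~\ref{LEM:comp} $n$ times, starting from the last time interval, and then use Theorem~\ref{THM:meas}~(i) at time $0$. This yields
\begin{equation}\label{fdd}
\limsup_{N\to\infty}\Big|\E\Phi(\vec u_N,B)-\int\Psi_M(\pi_M\vec u)\,d\vec\rho\,\Big|\le C(\Phi)M^{1-\al}.
\end{equation}
Let $\vec v_N$ be the stationary solution of \eqref{cubic} with initial law $\vec\rho_N$. Since both models have the same effective force $b_M$, the bound \eqref{fdd} also holds for $\vec v_N$, with the same $\Psi_M$. Letting $M\to\infty$, we conclude that
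\[
\E\Phi(\vec u_N,B)-\E\Phi(\vec v_N,B)\to0 .
\]

The processes $\pi_N\vec v_N$ and $\pi_N\vec u_N^\dagger$ solve the same closed finite-dimensional equation, with initial laws $(\pi_N)_*\vec\rho_N$ and $(\pi_N)_*\vec\rho$. For $N\ge M_0$, Theorem~\ref{THM:meas}~(ii) therefore gives
\[
|\E\Phi(\vec v_N,B)-\E\Phi(\vec u_N^\dagger,B)|\les N^{(1-\al)/2}.
\]
Finally, $\E\Phi(\vec u_N^\dagger,B)\to\E\Phi(\vec u,B)$ by the definition of $\vec u$. Thus $\E\Phi(\vec u_N,B)\to\E\Phi(\vec u,B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:dyn}}
It remains to pass from convergence in law to convergence in probability. This step is standard when the limit is a function of the data and the noise.

We may assume that $s\ge s_0$. Let $\mathcal X=C([0,T];\vec H^s)$, with the metric $\mathrm d(\vec v,\vec w)=\min(1,\|\vec v-\vec w\|_{\mathcal X})$. As the almost sure limit of $\vec u_N^\dagger$, the process $\vec u$ is a Borel function of $(\vec u(0),B)$. Given $\delta>0$, there is thus a continuous map $\mathcal S:\vec H^{s_0}\times C([0,T];H^{-2})\to\mathcal X$ such that
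\[
\E\,\mathrm d\big(\vec u,\mathcal S(\vec u(0),B)\big)<\delta .
\]
By the triangle inequality,
\[
\E\,\mathrm d(\vec u_N,\vec u)\le\E\,\mathrm d\big(\vec u_N,\mathcal S(\vec u_N(0),B)\big)
+\E\,\mathrm d\big(\mathcal S(\vec u_N(0),B),\mathcal S(\vec u(0),B)\big)+\delta .
\]
The first term on the right is the expectation of a bounded continuous function of $(\vec u_N,B)$. By Proposition~\ref{PROP:law}, its limit is less than $\delta$. The second term tends to $0$, because $\vec u_N(0)\to\vec u(0)$ in probability. Since $\delta$ and $T$ are arbitrary, this proves Theorem~\ref{THM:dyn}.\qed

\end{document}
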